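\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{The sharp moduli for gradient continuity of minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar local minimisers of
$w\mapsto\int f(x,w,Dw)\dx+\int w\,d\mu$, where $f$ has $p$-growth, $p>1$, and
the truncated Riesz potentials of the measure $|\mu|$ tend to zero locally
uniformly. If $f$ is $1/2$-Dini continuous in $x$, the gradient is continuous
whatever the modulus of continuity of $f$ in $w$. More generally, we find the
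necessary and sufficient condition on the moduli of continuity of the integrand
for all minimisers to be $C^1$. We bound the gradient by the supremum of the
Riesz potential, and show that the corresponding pointwise bound is false.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how regular the integrand of a scalar variational
integral has to be, with respect to the position and to the unknown, for all
minimisers to be of class $C^1$. The model for such results is the Poisson
equation $\Delta u=\mu$ in an open set $\Omega\subset\R^n$, $n\ge2$. For a
signed Radon measure $\mu$ and a Borel set $E$ put
\[
[\mu]_E:=\sup_{y\in\R^n}\int_E\frac{d|\mu|(x)}{|x-y|^{n-1}} .
\]
By the representation formula, $Du$ is continuous as soon as
\begin{equation}\label{riesz}
\lim_{r\to0}\,[\mu]_{B_r(x_0)}=0\qquad\text{for every }x_0\in\Omega ,
\end{equation}
that is, when the truncated Riesz potentials of order one of $|\mu|$ tend to zero
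locally uniformly. By the Hardy--Littlewood rearrangement inequality this holds
when $\mu$ lies in the Lorentz space $L(n,1)$. It also holds for possibly
singular measures with $|\mu|(B_r)\le cr^d$, $d>n-1$. Nonlinear potential theory
has extended criteria of this kind, together with pointwise gradient bounds, to
equations of $p$-Laplacean type with Dini continuous coefficients
\cite{Min,DM,KM,KMS,DZ}. See \cite{HLO} for mean oscillation conditions on the
coefficients, and \cite{XZM} and its references for equations with H\"older
dependence on the solution.

We are concerned with functionals
\begin{equation}\label{F}
w\mapsto\int_\Omega f(x,w,Dw)\dx+\int_\Omega w\,d\mu ,
\end{equation}
which in general have no Euler--Lagrange equation. Writing $\partial$ for
differentiation in the gradient variable, we assume that
\begin{equation}\label{A}
\begin{cases}
f(x,t,\cdot)\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\}),\\[2pt]
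\nu(s+|\xi|)^p\le f(x,t,\xi)\le L(s+|\xi|)^p,\\[2pt]
\nu(s+|\xi|)^{p-2}|z|^2\le\langle\partial^2f(x,t,\xi)z,z\rangle
 \le L(s+|\xi|)^{p-2}|z|^2\quad(\xi\ne0),\\[2pt]
|f(x_1,t_1,\xi)-f(x_2,t_2,\xi)|
 \le L\big[\omega(|x_1-x_2|)+\sigma(|t_1-t_2|)\big](s+|\xi|)^p .
\end{cases}
\end{equation}
Here $p>1$, $0<\nu\le1\le L$ and $s\in[0,1]$. The functions
$\omega,\sigma\colon[0,\infty)\to[0,1]$ are \emph{moduli of continuity}: they are
continuous, concave, non-decreasing, and vanish at zero. We always suppose that
$[\mu]_B<\infty$ for all balls $B\Subset\Omega$. A function
$u\in W^{1,p}_{\rm loc}(\Omega)$ is a \emph{local minimiser} of \eqref{F} if
\[
\int_\Omega\big[f(x,u,Du)-f(x,u+\varphi,Du+D\varphi)\big]\dx
\le\int_\Omega\varphi\,d\mu
\]
for all compactly supported $\varphi\in W^{1,p}(\Omega)$. The last integral
refers to the precise representative, and is finite by \eqref{trace} below.

Gradient regularity without an equation goes back to Giaquinta and Giusti
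\cite{GG}, who treated H\"older continuous integrands. The borderline case is due
to Baroni, Kuusi and Mingione \cite[Theorem 1.1]{BKM}. They proved that $Du$ is
continuous when $\mu\in L(n,1)$, $\sigma$ is a H\"older modulus, and
\begin{equation}\label{half}
\int_0[\omega(\rho)]^{1/2}\,\frac{d\rho}{\rho}<\infty .
\end{equation}
More recently Teixeira \cite{T} obtained $C^1$-regularity under conditions of
Dini type in both $x$ and $u$. All these results prescribe a rate of decay for
$\sigma$. Our first theorem says that no rate is needed, and at the same time
replaces $L(n,1)$ by \eqref{riesz}.

\begin{Theorem}\label{T1}
Let $u$ be a local minimiser of \eqref{F}, where $f$ satisfies \eqref{A}, $\omega$
satisfies \eqref{half}, $\sigma$ is an arbitrary modulus of continuity, and $\mu$
satisfies \eqref{riesz}. Then $Du$ is continuous.
\end{Theorem}

Consider $f=A(t)|\xi|^p$, for which the function $u=u(x_n)$ with
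$u'=A(u)^{-1/p}$ is a minimiser. This example shows that continuity in $t$ cannot
be dropped. It also shows that the mean oscillations of $Du$ need not be summable
over dyadic scales, so Theorem \ref{T1} is out of reach of the usual iteration
of the gradient excess.

In \cite[Theorem 1.2]{BKM}, condition \eqref{half} is relaxed when more is known
about $\partial f$. To include this case, let $\omega_1$ be a modulus such that
\begin{equation}\label{A1}
|\partial f(x_1,t,\xi)-\partial f(x_2,t,\xi)|
\le L\,\omega_1(|x_1-x_2|)(s+|\xi|)^{p-1}.
\end{equation}
The three moduli matter only through the condition
\begin{equation}\label{D}
\int_0[\Theta(\rho)]^{1/2}\,\frac{d\rho}{\rho}<\infty,
\qquad\text{where}\quad\Theta:=\min\{\omega,\ \sigma+\omega_1^2\}.
\end{equation}

\begin{Theorem}\label{T2}
Let $u$ be a local minimiser of \eqref{F} under \eqref{A}, \eqref{A1} and
\eqref{D}. Then $Du$ is locally bounded, and
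\begin{equation}\label{bound}
\|Du\|_{L^\infty(B_{R/2})}\le c\lambda,\qquad
\lambda:=\Big(\fint_{B_R}(s+|Du|)^p\dx\Big)^{1/p}+[\mu]_{B_R}^{1/(p-1)},
\end{equation}
whenever $B_R\Subset\Omega$ and $(1+\lambda)R\le R_0$. Here $c$ depends only on
$n,p,\nu,L$, and $R_0>0$ depends in addition on the moduli. If \eqref{riesz} holds,
then $Du$ is continuous.
\end{Theorem}

After enlarging $L$, assumption \eqref{A1} always holds with
$\omega_1=\omega^{1/2}$; see \eqref{interp}. In that case $\Theta=\omega$, so
Theorem \ref{T2} contains Theorem \ref{T1}. It also contains
\cite[Theorem 1.2]{BKM}, where $\omega_1=\omega$ is Dini and $\sigma$ is H\"older.

Condition \eqref{D} is necessary. In stating this, note that for $s=0$ we have
$f(x,t,0)=0$, so \eqref{A1} allows us to replace $\omega$ by
$\min\{\omega,\omega_1\}$. In that case it is no restriction to assume
$\omega\le\omega_1$.

\begin{Theorem}\label{T3}
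Let $n\ge2$, $p>1$, $s\in[0,1]$, and let $\omega,\sigma,\omega_1$ be any moduli
violating \eqref{D}, with $\omega\le\omega_1$ if $s=0$. Then there is an integrand
satisfying \eqref{A} and \eqref{A1} in $\Omega=B_1$, with $\nu,L$ depending only on
$n,p$, such that \eqref{F} with $\mu=0$ has a Lipschitz local minimiser which is
not differentiable at the origin.
\end{Theorem}

Taking $\sigma=0$ and $\omega_1=\omega^{1/2}$ confirms that \eqref{half} is
optimal, as expected in \cite{BKM}. As another example, suppose that near zero
$\omega(\rho)=\omega_1(\rho)=|\log\rho|^{-a}$ and $\sigma(\rho)=|\log\rho|^{-b}$,
with $a,b>0$. Then all minimisers are $C^1$ exactly when $a>2$, or when $a>1$ and
$b>2$.

By analogy with equations, one would like to replace the supremum
$[\mu]_{B_R}$ in \eqref{bound} by the value of the potential at the point where
$Du$ is estimated. This is impossible, even for smooth integrands.

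\begin{Theorem}\label{T4}
Let $n\ge3$, $p=2$, $s=0$. There are smooth integrands $f_k(t,\xi)$ satisfying
\eqref{A} with $\nu=1/2$, $L=3$, $\omega=0$, $\sigma(\rho)=\min\{\rho,1\}$, data
$\mu_k\in C_c^\infty(B_1)$, and corresponding smooth local minimisers $u_k$ in
$B_1$, such that
\[
\|u_k\|_{W^{1,2}(B_1)}+\int_{B_1}\frac{|\mu_k(x)|}{|x|^{n-1}}\dx\to0
\qquad\text{and}\qquad|Du_k(0)|\to\infty .
\]
\end{Theorem}

We end with the method and its sources. Where $Du$ is close to a non-zero vector,
we use $u$ as an independent variable. This is the partial hodograph transform of
free boundary theory \cite{KN}. It turns the dependence on $u$ into dependence on
a single coordinate. For such layered equations the tangential derivatives and the
normal flux are regular without any modulus of continuity; see \cite{CKV} for the
linear case and \cite{BK} for the nonlinear one. Related mechanisms occur in
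two-phase problems \cite{CDS,AT}. In particular, Ara\'ujo and Teixeira \cite{AT}
use inner variations to reach a layered linearised equation, and for isotropic
autonomous energies they obtain gradient bounds insensitive to the dependence on
$u$.

Our minimiser is not known to be monotone, or even Lipschitz. We therefore
transform a Lipschitz truncation of it, and show that the transform solves a
layered equation up to an error. The main point is that the error caused by the
truncation is summable over scales. This follows by combining the potential
estimate for the layered equation with a covering argument in the style of
\cite{CP}. The exit time argument in Section \ref{S4} is modelled on
\cite{KM,BKM}. One of the examples for Theorem \ref{T3} penalises the distance
from a prescribed graph, an idea used in one dimension by Gratwick and Preiss
\cite{GP}.

\section{Preliminary material}

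\subsection{Notation and scaling}\label{scal}
Unless stated otherwise, $c\ge1$ depends only on $n,p,\nu,L$. We write
$x=(x',x_n)$ and $(v)_B=\fint_Bv\dx$. The ball concentric with $B$ and with $t$
times its radius is $tB$, and $M$ is the centred maximal operator. Under
\eqref{D}, the non-decreasing function
\[
N(r):=\omega(r)+\sigma(r)+\int_0^{2r}[\Theta(\rho)]^{1/2}\,\frac{d\rho}{\rho}
\]
tends to zero with $r$.

Let $B_r(x_0)\Subset\Omega$ and $\lambda>0$. The function
$u(x_0+rx)/(\lambda r)$ is a local minimiser for
\[
\tilde f(x,t,\xi)=\lambda^{-p}f(x_0+rx,\lambda rt,\lambda\xi),\qquad
\tilde\mu(E)=\lambda^{1-p}r^{1-n}\mu(x_0+rE).
\]
The constants $\nu,L$ are unchanged, and the moduli become $\omega(r\,\cdot)$,
$\sigma(\lambda r\,\cdot)$, $\omega_1(r\,\cdot)$. Thus
\begin{equation}\label{scaling}
\tilde s=s/\lambda,\qquad\tilde N(1)\le N((1+\lambda)r),\qquad
[\tilde\mu]_{B_1}=\lambda^{1-p}[\mu]_{B_r(x_0)} .
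\end{equation}
For this reason we allow any $s\ge0$ in Sections 2 and 3. The class of problems is
also invariant under rotations and under adding constants to $u$.

\subsection{Two inequalities for the integrand}
A standard consequence of \eqref{A}$_3$ is
\begin{multline}\label{conv}
c^{-1}(s+|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2\\
\le f(x,t,\xi_1)-f(x,t,\xi_2)-\langle\partial f(x,t,\xi_2),\xi_1-\xi_2\rangle .
\end{multline}
Moreover, with $d=\omega(|x_1-x_2|)+\sigma(|t_1-t_2|)$,
\begin{equation}\label{interp}
|\partial f(x_1,t_1,\xi)-\partial f(x_2,t_2,\xi)|\le c\,d^{1/2}(s+|\xi|)^{p-1}.
\end{equation}
Indeed, on the ball with centre $\xi$ and radius $d^{1/2}(s+|\xi|)/4$, the function
$f(x_1,t_1,\cdot)-f(x_2,t_2,\cdot)$ is bounded by $cd(s+|\xi|)^p$ and its gradient
has Lipschitz constant at most $c(s+|\xi|)^{p-2}$. Taylor's formula gives
\eqref{interp}.

\subsection{Traces and Lipschitz truncation}
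Since $|\mu|(B\cap B_\rho(y))\le[\mu]_B\rho^{n-1}$ for all $y$ and $\rho$, the
inequality of Meyers and Ziemer \cite{MZ} gives
\begin{equation}\label{trace}
\int_B|\varphi|\,d|\mu|\le c(n)[\mu]_B\int_B|D\varphi|\dx
\qquad\text{for }\varphi\in W_0^{1,1}(B).
\end{equation}
We use two standard forms of Lipschitz truncation on a ball $B$; see
\cite{AF,DMS}.

\begin{Lemma}\label{trunc}
{\rm(i)} A continuous $v\in W^{1,1}(B)$ is $c(n)t$-Lipschitz on the set
$B\cap\{M(|Dv|1_B)\le t\}$.

{\rm(ii)} For every $\varphi\in C_c^\infty(B)$ there is a Lipschitz function
$\bar\varphi$, vanishing outside $B$, with $|D\bar\varphi|\le1/100$ and
$|\{\bar\varphi\ne\varphi\}|\le c(n)\int_B|D\varphi|^2\dx$.
\end{Lemma}

\subsection{Regularity estimates for minimisers}
In this subsection $u$ is a local minimiser and only \eqref{A} is assumed. Let
$B_r=B_r(x_0)\Subset\Omega$ and $\lambda>0$ satisfy
\begin{equation}\label{level}
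\fint_{B_r}(s+|Du|)^p\dx\le\lambda^p
\end{equation}
and $[\mu]_{B_r}\le\lambda^{p-1}$. By minimality, \eqref{trace} and Young's
inequality,
\[
\int_{\{\varphi\ne0\}}|Du|^p\dx\le
c\int_{\{\varphi\ne0\}}\big(|Du+D\varphi|^p+\lambda^p\big)\dx
\qquad\text{for }\varphi\in W_0^{1,p}(B_r).
\]
Thus $u$ is a quasi-minimum. By \cite[Chapters 6 and 7]{G} it is locally H\"older
continuous, and the local supremum estimate together with Poincar\'e's inequality
gives
\begin{equation}\label{osc}
\osc_{B_{r/2}}u\le c\lambda r .
\end{equation}
Caccioppoli's inequality and the continuity of $u$ also give
\begin{equation}\label{small}
\lim_{\rho\to0}\rho^p\fint_{B_\rho(x_0)}|Du|^p\dx=0 .
\end{equation}

\begin{Lemma}\label{soft}
There is $c_0=c_0(n,p,\nu,L)\ge1$ with the following property. For every $\eps>0$
there are $\tau,\eta_*\in(0,1/8)$, depending on $n,p,\nu,L,\eps$, such that if
\eqref{level} holds and
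\[
\omega(r)+\sigma(\lambda r)+\lambda^{1-p}[\mu]_{B_r}\le\eta_*,
\]
then $\fint_{B_{\tau r}}|Du-P|^p\dx\le(\eps\lambda)^p$ for some $P\in\R^n$ with
$|P|\le c_0\lambda$.
\end{Lemma}

\begin{proof}
Let $B=B_{r/2}$ and $h=f(x_0,u(x_0),\cdot)$, and let $v$ minimise $\int_Bh(Dv)\dx$
in $u+W_0^{1,p}(B)$. Then $\fint_B(s+|Dv|)^p\dx\le c\lambda^p$. By \eqref{osc} and
the maximum principle, $u$ and $v$ differ from $u(x_0)$ by at most $c\lambda r$ in
$B$. Using \eqref{conv} and the equation for $v$, then \eqref{A}$_4$, and finally
the minimality of $u$ and \eqref{trace}, we get
\begin{align*}
\fint_B(s+|Du|+|Dv|)^{p-2}&|Du-Dv|^2\dx\le c\fint_B[h(Du)-h(Dv)]\dx\\
&\le c\fint_B[f(x,u,Du)-f(x,v,Dv)]\dx+c\eta_*\lambda^p\le c\eta_*\lambda^p .
\end{align*}
Hence $\fint_B|Du-Dv|^p\dx\le c\eta_*^{1/2}\lambda^p$, where H\"older's inequality
is used if $p<2$. The classical estimates for autonomous integrals \cite{DB,Man}
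give $\sup_{B/2}|Dv|\le c_0\lambda$ and
$\osc_{B_{\tau r}}Dv\le c\tau^\beta\lambda$, with $\beta=\beta(n,p,\nu,L)>0$. For
$P=Dv(x_0)$ we therefore have
\[
\fint_{B_{\tau r}}|Du-P|^p\dx\le c\big(\tau^{\beta p}+\tau^{-n}\eta_*^{1/2}\big)\lambda^p .
\]
Choose first $\tau$ and then $\eta_*$.
\end{proof}

\subsection{Regularity estimates for layered equations}\label{layer}
Let $a\colon\R\times\R^n\to\R^n$ be continuous, with $a(\cdot,0)$ bounded and
\begin{equation}\label{mono}
\begin{gathered}
\langle a(t,z_1)-a(t,z_2),z_1-z_2\rangle\ge\Lambda^{-1}|z_1-z_2|^2,\\
|a(t,z_1)-a(t,z_2)|\le\Lambda|z_1-z_2| .
\end{gathered}
\end{equation}
In this subsection constants depend only on $n,\Lambda$. For each $t$, the map
$z\mapsto(z',a_n(t,z))$ is a bi-Lipschitz bijection of $\R^n$, with uniform
constants. We put
\[
Z_w(y):=\big(D'w(y),\,a_n(y_n,Dw(y))\big),
\]
so that $|Z_{w_1}-Z_{w_2}|$ is comparable to $|Dw_1-Dw_2|$. We can also write
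\begin{equation}\label{lin}
a(y_n,Dw_1)-a(y_n,Dw_2)=A(y)(Dw_1-Dw_2)
\end{equation}
with a bounded, uniformly elliptic, measurable matrix $A$. Indeed, if $X$ denotes
the left-hand side and $z=Dw_1-Dw_2$, take
$A=|z|^{-2}(\langle X,z\rangle I+X\otimes z-z\otimes X)$ where $z\ne0$, and $A=I$
elsewhere. The next lemma is of a known type \cite{CKV,BK}; we include the proof.

\begin{Lemma}\label{decay}
There is $\alpha>0$ such that, if $v\in W^{1,2}(B)$ solves $\divo a(y_n,Dv)=0$ in a
ball $B$, then
\[
\fint_{\tau B}|Z_v-(Z_v)_{\tau B}|\dy\le c\tau^\alpha\fint_B|Z_v-(Z_v)_B|\dy
\qquad\text{for }0<\tau\le1/4 .
\]
\end{Lemma}

\begin{proof}
We may take $B=B_1$. Let $Q=(Z_v)_B$ and $E=\fint_B|Z_v-Q|\dy$. There is a
Lipschitz function $\ell(y)=\langle Q',y'\rangle+\ell_0(y_n)$ with
$Z_\ell\equiv Q$, and it solves the same equation as $v$. By \eqref{lin}, $v-\ell$
solves a linear uniformly elliptic equation. Caccioppoli's inequality, the local
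supremum estimate and Poincar\'e's inequality give
$\|Dv-D\ell\|_{L^2(B_{3/4})}\le c\|Dv-D\ell\|_{L^1(B_1)}\le cE$.

For $i<n$, the difference quotients of $v-\ell$ in the direction $e_i$ differ by a
constant from those of $v$. So they too solve linear uniformly elliptic equations.
By De Giorgi's theorem and Caccioppoli's inequality,
\[
\tau^2\fint_{B_\tau}|DD_iv|^2\dy\le c\tau^{2\alpha}E^2\qquad(i<n).
\]
Now $|D_i[a(y_n,Dv)]|\le c|DD_iv|$ for $i<n$, and the equation gives
\[
D_n[a_n(y_n,Dv)]=-\sum_{i<n}D_i[a_i(y_n,Dv)] .
\]
Thus $Z_v\in W^{1,2}(B_{1/4})$ with $|DZ_v|\le c\sum_{i<n}|DD_iv|$, and Poincar\'e's
inequality concludes the proof.
\end{proof}

Fix a finite measure $m\ge0$ with $[m]:=[m]_{\R^n}<\infty$. For $\kappa\ge0$, we call
$\psi\in W^{1,2}(B)$ a \emph{$\kappa$-solution} in the ball $B$ if
\begin{equation}\label{ksol}
\Big|\int_B\langle a(y_n,D\psi),D\varphi\rangle\dy\Big|
\le\kappa|B|^{1/2}\|D\varphi\|_{L^2}+\int_B|\varphi|\,dm
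\qquad\text{for all }\varphi\in C_c^\infty(B).
\end{equation}

\begin{Lemma}\label{pot}
{\rm(i)} If $\psi$ is a $\kappa$-solution in $B$, there is a $0$-solution $w$ in $B$
with $\fint_B|D\psi-Dw|^2\dy\le c\kappa^2$.

{\rm(ii)} If $\psi$ is a $\kappa_j$-solution in $2^{-j}B$ for $j=0,\dots,k$, then for
all $Q\in\R^n$
\[
\fint_{2^{-k}B}|Z_\psi-Q|\dy\le c\fint_B|Z_\psi-Q|\dy+c\sum_{j=0}^k\kappa_j+c[m].
\]

{\rm(iii)} If $w$ is a $0$-solution in $B$, then for all $Q\in\R^n$
\[
\|Z_w-Q\|_{L^\infty(B/2)}\le c\fint_B|Z_w-Q|\dy+c[m].
\]
\end{Lemma}

\begin{proof}
(i) Apply the Hahn--Banach theorem to the subspace of pairs $(D\varphi,\varphi)$ in
$L^2(B;\R^n)\times L^1(B,m)$. It gives $-\divo a(y_n,D\psi)=-\divo F+\gamma m$ with
$\fint_B|F|^2\dy\le\kappa^2$ and $|\gamma|\le1$. By \eqref{trace},
$\gamma m\in W^{-1,2}(B)$. Let $w\in\psi+W_0^{1,2}(B)$ solve
$-\divo a(y_n,Dw)=\gamma m$, and test the difference of the equations with
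$\psi-w$.

(ii) With $w$ as above, let $v\in\psi+W_0^{1,2}(B)$ solve the homogeneous equation.
By \eqref{lin}, $w-v\in W_0^{1,2}(B)$ solves a linear uniformly elliptic equation
with datum $\gamma m$. Stampacchia's estimate \cite{St} gives
$\fint_B|Dw-Dv|\dy\le c\rho^{1-n}m(B)$, where $\rho$ is the radius of $B$. Hence
\[
\fint_B|Z_\psi-Z_v|\dy\le c\kappa+c\rho^{1-n}m(B).
\]
Use this on each ball $2^{-j}B$, and set
\[
E_j=\fint_{2^{-j}B}|Z_\psi-(Z_\psi)_{2^{-j}B}|\dy,\qquad
m_j=(2^{-j}\rho)^{1-n}m(2^{-j}B).
\]
By Lemma \ref{decay} there is an integer $l=l(n,\Lambda)$ such that
$E_{j+l}\le E_j/2+c(\kappa_j+m_j)$ for $j\le k$. Since $\sum_jm_j\le c[m]$, and
$E_j\le cE_0$ for $j<l$, summation gives
\[
\sum_{j\le k}E_j\le cE_0+c\sum_{j\le k}\kappa_j+c[m].
\]
Consecutive averages of $Z_\psi$ differ by at most $2^nE_j$, so (ii) follows.

(iii) A $0$-solution in $B$ is a $0$-solution in every ball contained in $B$. Apply
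(ii) at the Lebesgue points of $Z_w$ in $B/2$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}: beginning}
Throughout Sections 3--5 we assume \eqref{A}, \eqref{A1} and \eqref{D}. The core of
the proof is that a gradient which is close to a non-zero vector at one scale
stays close to it at all smaller scales.

\begin{Proposition}\label{key}
For every $S\ge1$ there are $\eta_0\in(0,1)$ and $c_1\ge1$, depending only on
$n,p,\nu,L,S$, with the following property. Let $u$ be a local minimiser in a
neighbourhood of $\overline{B_1(0)}$, with $s\le S$ and
\begin{equation}\label{flat}
\Big(\fint_{B_1}|Du-e_n|^p\dx\Big)^{1/p}+N(1)+[\mu]_{B_1}\le\eta\le\eta_0 .
\end{equation}
Then, with $r_j=2^{-j}$,
\begin{equation}\label{goal}
\fint_{B_{r_j}}|Du-e_n|^p\dx\le c_1\eta^{1/2}\qquad\text{for all }j\ge0 .
\end{equation}
\end{Proposition}

In the proof, balls without a specified centre are centred at the origin, and
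constants $c$ may also depend on $S$. We fix $\delta=\delta(n)\in(0,1)$ such that
$2c(n)\delta\le1/100$, with $c(n)$ from Lemma \ref{trunc}(i). A further parameter
$\delta_1\le2^{-n}\delta$, and $\eta_0$, will be decreased finitely many times. No
constant $c$ depends on $\delta_1$ or $\eta_0$. Set
\[
H:=|Du-e_n|1_{B_1},\qquad
b(r):=\Big(r^{-n}\int_{B_r\cap\{H>\delta\}}H^p\dx\Big)^{1/2},
\]
and $\kappa(r):=b(r)+[\Theta(r)]^{1/2}$. We call $r\in(0,1]$ \emph{admissible} if
\[
\fint_{B_\rho}H^p\dx\le\delta_1^p\qquad\text{for all }\rho\ge r .
\]
By \eqref{flat} and the monotonicity of $\Theta$,
\begin{equation}\label{sumT}
\sum_{j\ge0}[\Theta(r_j)]^{1/2}\le c\eta .
\end{equation}

\subsection{A Lipschitz almost minimiser}
Let $\Sigma:=\{MH>2\delta\}$. Apply Lemma \ref{trunc}(i) to $u-x_n$ and extend by
McShane's theorem. This gives a Lipschitz function $\bar u$ on $\R^n$ with
\[
|D\bar u-e_n|\le1/100,\qquad\bar u=u\quad\text{in }B_1\setminus\Sigma .
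\]
In particular $D\bar u=Du$ a.e.\ in $B_1\setminus\Sigma$. Adding a constant to $u$
and $\bar u$, we assume $\bar u(0)=0$.

Let $r$ be admissible, $x\in B_{r/2}$ and $\rho\ge r/2$. Then
$B_\rho(x)\subset B_{2\rho}$, so $(H)_{B_\rho(x)}\le2^n\delta_1\le\delta$. It
follows that $\Sigma\cap B_{r/2}\subset\{M(H1_{B_r\cap\{H>\delta\}})>\delta\}$. By
the weak type inequality $|\Sigma\cap B_{r/2}|\le cr^nb(r)^2$, and hence
\begin{equation}\label{bad}
\int_{\Sigma\cap B_{r/2}}(1+|Du|)^p\dx\le cr^nb(r)^2 .
\end{equation}
We freeze only the variable $x$, and put $f_0(t,\xi):=f(0,t,\xi)$.

\begin{Lemma}\label{almost}
Let $r$ be admissible, and let $\zeta$ be a Lipschitz function vanishing outside
$B_{r/2}$, with $|D\zeta|\le1/4$. Then
\[
\int_{B_{r/2}}\big[f_0(\bar u,D\bar u)-f_0(\bar u+\zeta,D\bar u+D\zeta)\big]\dx
\le\int|\zeta|\,d|\mu|+cr^n\big[b(r)^2+\Theta(r)\big].
\]
\end{Lemma}

\begin{proof}
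All integrals are over $B_{r/2}$. Comparing $u$ with $u+\zeta$, and using
\eqref{bad} on $\Sigma$, we find
\begin{equation}\label{am}
\int\big[f(x,\bar u,D\bar u)-f(x,\bar u+\zeta,D\bar u+D\zeta)\big]\dx
\le\int|\zeta|\,d|\mu|+cr^nb(r)^2 .
\end{equation}
By \eqref{A}$_4$ this gives the claim with $\omega(r)$ in place of $\Theta(r)$.

It remains to prove the claim with $\sigma(r)+\omega_1(r)^2$ in place of
$\Theta(r)$. Note that $|\bar u|+|\zeta|\le r$ in $B_{r/2}$. Apply \eqref{am} to
$\zeta/2$. Replace the second argument of $f$ by $0$ using \eqref{A}$_4$, and then
the first by $0$ using \eqref{A1}. With $h=f(0,0,\cdot)$ we obtain
\begin{multline*}
\int\big[h(D\bar u)-h(D\bar u+D\zeta/2)\big]\dx\\
\le\frac12\int|\zeta|\,d|\mu|+cr^n\big[b(r)^2+\sigma(r)\big]
+c\,\omega_1(r)\int|D\zeta|\dx .
\end{multline*}
Since $h$ is uniformly convex in $B_{1/2}(e_n)$, the integrand on the left is at
least $\frac12[h(D\bar u)-h(D\bar u+D\zeta)]+|D\zeta|^2/c$. By Young's inequality,
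the quadratic term absorbs the last integral at the cost of $cr^n\omega_1(r)^2$.
Passing back from $h$ to $f_0$ costs a further $cr^n\sigma(r)$.
\end{proof}

\subsection{The hodograph equation}
Let $w$ be Lipschitz on $\R^n$ with $|Dw-e_n|\le1/10$. Then $x\mapsto(x',w(x))$ is a
bi-Lipschitz bijection of $\R^n$. We write its inverse as $y\mapsto(y',w^*(y))$. At
almost all corresponding points,
\[
Dw^*=J(Dw),\qquad\text{where}\quad J(z):=\frac{(-z',1)}{z_n}.
\]
Note that $J\circ J={\rm id}$ and $|J(z)-e_n|=|z-e_n|/z_n$. This change of variables
turns $f_0(w,Dw)\dx$ into $g(y_n,Dw^*)\dy$, where
\[
g(t,z):=z_nf_0(t,J(z)).
\]
Differentiating twice gives
\[
\langle\partial^2g(t,z)v,v\rangle
=z_n^{-1}\langle\partial^2f_0(t,J(z))\tilde v,\tilde v\rangle,
\qquad\tilde v=v+v_n(J(z)-e_n).
\]
On the closed ball $\{|z-e_n|\le1/4\}$ we have $|J(z)-e_n|\le1/3$, and therefore
$c^{-1}I\le\partial^2g\le cI$ and $|\partial g|\le c$ there. Let $\pi$ be the nearest
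point projection onto this ball, and define
\[
a(t,z):=\partial g(t,\pi z)+\Lambda_0(z-\pi z).
\]
The vectors $X=\pi z_1-\pi z_2$ and $Y=z_1-z_2-X$ satisfy $\langle X,Y\rangle\ge0$.
Hence
\[
\langle a(t,z_1)-a(t,z_2),z_1-z_2\rangle\ge c^{-1}|X|^2-c|X||Y|+\Lambda_0|Y|^2 .
\]
For a suitably large $\Lambda_0$, \eqref{mono} thus holds with
$\Lambda=\Lambda(n,p,\nu,L,S)$.

Put $Q:=(0,a_n(0,e_n))$. By \eqref{A}$_4$, \eqref{interp} and \eqref{flat}, we have
$|a(t,e_n)-a(0,e_n)|\le c\eta^{1/2}$ for $|t|\le1$. So every Sobolev function $w$
satisfies, a.e.\ in $B_1$,
\begin{equation}\label{ZD}
|Z_w-Q|\le c|Dw-e_n|+c\eta^{1/2},\qquad|Dw-e_n|\le c|Z_w-Q|+c\eta^{1/2}.
\end{equation}
We use \eqref{ZD} only at the two ends of an iteration. This is why $\sigma$ never
has to be summed.

Finally, set
\[
\Phi(x):=(x',\bar u(x)),\qquad\psi:=\bar u^*,\qquad
m(E):=2|\mu|\big(B_1\cap\Phi^{-1}(E)\big).
\]
Then $\Phi(0)=0$, the map $\Phi-{\rm id}$ is $1/100$-Lipschitz,
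$|D\psi-e_n|\le1/99$, and $[m]\le c\eta$. For admissible $r$, \eqref{bad} gives
\begin{equation}\label{psi}
\fint_{B_{r/4}}|D\psi-e_n|\dy\le c\fint_{B_{r/2}}|D\bar u-e_n|\dx
\le c\fint_{B_r}H\dx+cb(r)^2 .
\end{equation}

\begin{Lemma}\label{eq}
If $r$ is admissible, then $\psi$ is a $c\kappa(r)$-solution in $B_{r/4}$.
\end{Lemma}

\begin{proof}
First let $\varphi$ be Lipschitz, vanishing outside $B_{r/4}$, with
$|D\varphi|\le1/100$. Put $\zeta:=(\psi+\varphi)^*-\bar u$. Then $|D\zeta|\le1/4$, and
\[
(\psi+\varphi)(x',\bar u(x)+\zeta(x))=x_n
=(\psi+\varphi)(x',\bar u(x))-\varphi(\Phi(x)).
\]
As $D_n(\psi+\varphi)\ge1/2$, this gives $|\zeta|\le2|\varphi\circ\Phi|$. In
particular $\zeta$ vanishes outside $\Phi^{-1}(B_{r/4})\subset B_{r/2}$. The
bijections $(y',\psi)$ and $(y',\psi+\varphi)$ agree outside $B_{r/4}$, so both map
$B_{r/4}$ onto $\Phi^{-1}(B_{r/4})$. Changing variables separately in the two terms
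of Lemma \ref{almost}, we obtain
\[
\int_{B_{r/4}}\big[g(y_n,D\psi)-g(y_n,D\psi+D\varphi)\big]\dy
\le\int|\varphi|\,dm+cr^n\kappa(r)^2 .
\]
Using this for $\pm\varphi$, together with Taylor's formula, gives
\begin{equation}\label{quad}
\Big|\int\langle a(y_n,D\psi),D\varphi\rangle\dy\Big|
\le c\int|D\varphi|^2\dy+\int|\varphi|\,dm+cr^n\kappa(r)^2 .
\end{equation}

Now let $\varphi\in C_c^\infty(B_{r/4})$ be arbitrary, and take $\bar\varphi$ from
Lemma \ref{trunc}(ii). By the Cauchy--Schwarz inequality and \eqref{trace},
\[
\int|D\bar\varphi|^2\dy+\int|D\varphi-D\bar\varphi|\dy+\int|\varphi-\bar\varphi|\,dm
\le c\int|D\varphi|^2\dy .
\]
Since $|a(y_n,D\psi)|\le c$, inequality \eqref{quad} for $\bar\varphi$ implies
\eqref{quad} for $\varphi$, with a larger $c$. Replace $\varphi$ by $t\varphi$,
divide by $t>0$, and take the infimum over $t$. This gives \eqref{ksol}.
\end{proof}

\subsection{Two level set estimates}
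The error $\kappa(r)$ contains the unknown quantity $b(r)$. The next two lemmas
make it decay.

\begin{Lemma}\label{lev1}
There is $c_2=c_2(n,p,\nu,L,S)$ such that, if $\delta_1$ and $\eta_0$ are small
enough, every admissible $r$ satisfies
\[
|B_{r/16}\cap\{H>\delta/4\}|\le c_2r^n\kappa(r)^2 .
\]
\end{Lemma}

\begin{proof}
By Lemmas \ref{eq} and \ref{pot}(i) there is a $0$-solution $w$ in $B_{r/4}$ with
\begin{equation}\label{pw}
\fint_{B_{r/4}}|D\psi-Dw|^2\dy\le c\kappa(r)^2 .
\end{equation}
Admissibility and \eqref{sumT} give $\kappa(r)\le c(\delta_1^{1/2}+\eta)$. So
Lemma \ref{pot}(iii), \eqref{ZD} and \eqref{psi} yield
\[
\|Dw-e_n\|_{L^\infty(B_{r/8})}\le c\big(\delta_1^{1/2}+\eta^{1/2}\big)\le\delta/16
\]
when $\delta_1,\eta_0$ are small. For a.e.\ $x\in B_{r/16}\setminus\Sigma$ with
$H(x)>\delta/4$, the point $y=\Phi(x)$ lies in $B_{r/8}$ and
$|D\psi(y)-e_n|\ge\delta/8$. Thus $|D\psi(y)-Dw(y)|\ge\delta/16$. We conclude by
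\eqref{pw}, Chebyshev's inequality and \eqref{bad}.
\end{proof}

\begin{Lemma}\label{lev2}
Let $\eps>0$. If $\delta_1$ and $\eta_0$ are small enough in terms of
$n,p,\nu,L,S,\eps$, every admissible $r$ satisfies
\[
\int_{B_{r/32}\cap\{H>\delta\}}H^p\dx\le\eps\,|B_{r/16}\cap\{H>\delta/4\}| .
\]
\end{Lemma}

\begin{proof}
Put $\lambda=S+2$. Fix $\eps_1>0$ with $5^n\eps_1\le\delta/16$ and
$2\cdot5^n(3\eps_1)^p\le\eps$. Let $\tau,\eta_*$ be given by Lemma \ref{soft} for
the value $\eps_1/\lambda$. We require
\[
(160/\tau)^n\delta_1^p<(\delta/2)^p,\qquad\lambda\eta_0\le\eta_* .
\]
Let $x\in B_{r/32}$ be a Lebesgue point of $H^p$ with $H(x)>\delta$. The average of
$H^p$ over $B_\rho(x)$ is less than $(\delta/2)^p$ when $\tau r/160\le\rho\le r/32$.
So there is a largest $\rho<\tau r/160$ for which this average equals
$(\delta/2)^p$. Write $B^x=B_\rho(x)\subset B_{r/16}$.

The ball $(5/\tau)B^x$ has radius less than $r/32$, so it satisfies \eqref{level}.
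Lemma \ref{soft} provides $P$ with $\fint_{5B^x}|Du-P|^p\le\eps_1^p$. In particular
\[
\Big(\fint_{B^x}|Du-P|^p\Big)^{1/p}\le\frac{\delta}{16},\qquad\text{and so}\qquad
\frac{7\delta}{16}\le|P-e_n|\le\frac{9\delta}{16}.
\]
Where $H\le\delta/4$ we have $|Du-P|\ge3\delta/16$, so this happens on at most a
third of $B^x$. Where $H>\delta$ we have $H\le3|Du-P|$. Therefore
\[
\int_{5B^x\cap\{H>\delta\}}H^p\le5^n(3\eps_1)^p|B^x|\le\eps\,|B^x\cap\{H>\delta/4\}| .
\]
Select disjoint balls $B^x$ by Vitali's covering lemma and sum.
\end{proof}

We take $\eps=32^{-n}/(4c_2)$, and fix $\delta_1$ so that both lemmas apply. For
small $\eta_0$ we obtain
\begin{equation}\label{bdecay}
b(r/32)\le\tfrac12b(r)+\tfrac12[\Theta(r)]^{1/2}
\qquad\text{for every admissible }r .
\end{equation}

\subsection{The iteration}
\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $r_k$ is admissible. Then so are $r_0,\dots,r_{k-1}$. By \eqref{flat},
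$b(r_j)\le c\eta^{1/2}$ for $j\le4$. Summing \eqref{bdecay} and using \eqref{sumT}
gives
\[
\sum_{j=0}^k\kappa(r_j)\le c\eta^{1/2}.
\]
By Lemma \ref{eq} we may apply Lemma \ref{pot}(ii) to $\psi$ with $B=B_{1/4}$.
Together with \eqref{ZD}, and \eqref{psi} for $r=1$, this gives
\[
\fint_{B_{r_k/4}}|D\psi-e_n|\dy\le c\eta^{1/2}.
\]
Now $\Phi(B_{r_k/8})\subset B_{r_k/4}$, and $H^p\le|D\bar u-e_n|$ a.e.\ outside
$\Sigma$. By \eqref{bad} we conclude that
\[
\fint_{B_{r_{k+3}}}H^p\dx\le c\eta^{1/2}+cb(r_k)^2\le c_1\eta^{1/2},
\]
with $c_1\ge4^n$ independent of $k$.

Finally, require $2^nc_1\eta_0^{1/2}\le\delta_1^p$. Inequality \eqref{goal} holds for
$j\le2$ by \eqref{flat}. If it holds for all $j\le k+2$, then $r_k$ is admissible,
and we have just shown that it holds for $j=k+3$.
\end{proof}

\begin{Corollary}\label{cor}
For $S\ge1$ and $\theta\in(0,1)$ there is $\eta_1=\eta_1(n,p,\nu,L,S,\theta)\in(0,1)$
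with the following property. Let $u$ be a local minimiser, $B=B_r(x_0)\Subset\Omega$,
$P\ne0$ and $s\le S|P|$. If
\[
\frac1{|P|}\Big(\fint_B|Du-P|^p\dx\Big)^{1/p}+N((1+|P|)r)+|P|^{1-p}[\mu]_B\le\eta_1,
\]
then $|Du-P|\le\theta|P|$ a.e.\ in $B/2$.
\end{Corollary}

\begin{proof}
Let $x\in B/2$ be a Lebesgue point of $Du$. Rescale $B_{r/2}(x)$ to $B_1$ with
$\lambda=|P|$, and rotate $P/|P|$ to $e_n$. By \eqref{scaling}, condition
\eqref{flat} holds with $\eta=2^n\eta_1$ if $\eta_1$ is small. Then \eqref{goal} gives
$|Du(x)-P|^p\le c_1(2^n\eta_1)^{1/2}|P|^p$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}: gradient bounds}\label{S4}
We prove \eqref{bound}, and may assume $\lambda>0$. Let $\eta_1$ be given by
Corollary \ref{cor} for $S=1$ and $\theta=1/2$. Let $\tau,\eta_*$ be given by
Lemma \ref{soft} for $\eps=\eta_1/4$. Choose $K\ge2^n$, and then $R_0$, such that
\begin{equation}\label{KR}
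(2/K)^{p-1}+N(c_0KR_0)\le\min\{\eta_*,\eta_1/2\}.
\end{equation}
Here $K$ depends only on $n,p,\nu,L$. For a Lebesgue point $x\in B_{R/2}$ of $Du$ put
\[
B^j:=B_{\tau^jR/2}(x),\qquad C_j:=\Big(\fint_{B^j}(s+|Du|)^p\Big)^{1/p}.
\]
Then $C_0\le K\lambda$ and $s\le K\lambda/4$. If $C_j\le K\lambda$ for all $j$, then
$|Du(x)|\le K\lambda$.

Otherwise there is $j$ with $C_j\le K\lambda<C_{j+1}$. By \eqref{KR},
Lemma \ref{soft} applies on $B^j$ with $K\lambda$ in place of $\lambda$. It gives $P$
with
\[
|P|\le c_0K\lambda,\qquad\Big(\fint_{B^{j+1}}|Du-P|^p\Big)^{1/p}\le\eps K\lambda .
\]
Consequently $|P|\ge C_{j+1}-s-\eps K\lambda\ge K\lambda/2\ge s$. By \eqref{KR}
again, Corollary \ref{cor} applies on $B^{j+1}$, and
$|Du(x)|\le2|P|\le2c_0K\lambda$. This proves \eqref{bound}.

By \eqref{small}, the condition $(1+\lambda)R\le R_0$ holds for all sufficiently
small balls with a given centre. Hence $Du$ is locally bounded.

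\section{Proof of Theorems \ref{T1}--\ref{T2}: gradient continuity}
Assume \eqref{riesz} and fix $x_0\in\Omega$. By the previous section there is
$\lambda\ge1$ with $s+|Du|\le\lambda$ a.e.\ near $x_0$. Lemma \ref{soft}, applied on
the balls $\tau^{-1}B$, and \eqref{riesz} show that
\[
\lim_{r\to0}\ \sup_{B\subset B_r(x_0)}\fint_B|Du-(Du)_B|^p\dx=0 .
\]
Let $\eps\in(0,1)$. We apply Corollary \ref{cor} with $S=1/\eps$,
$\theta=\eps/\lambda$ and $P=(Du)_B$. It gives $r>0$ such that, for all balls
$B\subset B_r(x_0)$,
\begin{equation}\label{alt}
|(Du)_B|\ge\eps\quad\Longrightarrow\quad|Du-(Du)_B|\le\eps\ \text{ a.e.\ in }B/2 .
\end{equation}
We claim that the essential oscillation of $Du$ on $B_{r/2}(x_0)$ is at most
$4\eps$. If $|(Du)_{B_r(x_0)}|\ge\eps$, this follows from \eqref{alt}.

If $|(Du)_{B_r(x_0)}|<\eps$, suppose that $x\in B_{r/2}(x_0)$ is a Lebesgue point
with $|Du(x)|>2\eps$. Consider the balls $B=B_{tr}(x+t(x_0-x))$, $0<t\le1$. They lie
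in $B_r(x_0)$ and satisfy $x\in B/2$. The averages $(Du)_B$ depend continuously on
$t$ and tend to $Du(x)$ as $t\to0$. So $|(Du)_B|=\eps$ for one of these balls. Then
\eqref{alt} gives $|Du|\le2\eps$ a.e.\ near $x$, a contradiction. Thus
$|Du|\le2\eps$ a.e.\ in $B_{r/2}(x_0)$, and the claim holds.

The essential oscillation of $Du$ therefore vanishes at every point, and $Du$ has a
continuous representative. This proves Theorem \ref{T2}. By \eqref{interp}, it also
proves Theorem \ref{T1}.\qed

\section{Proof of Theorems \ref{T3}--\ref{T4}: counterexamples}

\subsection{Proof of Theorem \ref{T3}}
Put $\vartheta:=\min\{\omega,\sigma\}$. Since
$\Theta^{1/2}\le\min\{\omega^{1/2},\omega_1\}+\vartheta^{1/2}$, at least one of the
functions
\[
\text{(a)}\quad k(r)=\min\{\omega(r)^{1/2},\omega_1(r)\},\qquad\qquad
\text{(b)}\quad k(r)=\vartheta(r^2)^{1/2}
\]
satisfies $\int_0k(r)\,dr/r=\infty$. This function is non-decreasing, $0<k\le1$ on
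$(0,1]$, and $k(r)/r$ is non-increasing. Hence $k$ is locally Lipschitz there, with
$0\le rk'\le k$. For a small $\eps\in(0,1/4)$ and $r=|x|$ define
\[
u(x):=A(r)x_n,\qquad A(r):=2+\sin\Big(\eps\int_r^1k(\rho)\,\frac{d\rho}{\rho}\Big).
\]
Then
\begin{equation}\label{ex}
|Du-Ae_n|\le\eps k(r),\qquad r|A'|+r^2|A''|+r|D^2u|\le c\eps k(r).
\end{equation}
So $u$ is Lipschitz, with $3/4\le|Du|\le13/4$. It is not differentiable at the
origin, because $A(r)$ has no limit as $r\to0$. We make $u$ a minimiser by perturbing
$h(\xi):=(s^2+|\xi|^2)^{p/2}$.

\smallskip
\emph{Case} (a). Write $\partial h(A(r)e_n)=q(r)e_n$, and set
\[
X(x):=q(r)e_n+\frac{rq'(r)}{n-1}\Big(e_n-\frac{x_nx}{r^2}\Big).
\]
Direct computation gives $\divo X=0$ away from the origin. As $X$ is bounded, this
holds in $B_1$. By \eqref{ex}, the field $Y:=X-\partial h(Du)$ satisfies
$|Y|+r|DY|\le c\eps k(r)$. Take $\chi\in C_c^\infty(B_{1/4})$ with $\chi(0)=1$, and
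define $f(x,\xi):=h(\xi)+G(x,\xi)$, where $G(0,\xi):=0$ and
\[
G(x,\xi):=\langle Y(x),\xi-Du(x)\rangle\,\chi\Big(\frac{\xi-Du(x)}{k(r)}\Big).
\]
The function $G$ vanishes unless $1/2\le|\xi|\le4$, and
\[
|G|+r|D_xG|\le c\eps k^2\le c\eps\,\omega(r),\qquad
|\partial G|+r|D_x\partial G|\le c\eps k\le c\eps\,\omega_1(r),
\]
while $|\partial^2G|\le c\eps$. For small $\eps$ we obtain \eqref{A}$_{1,2,3}$.

To check \eqref{A}$_4$ and \eqref{A1}, let $d=|x_1-x_2|$. If $|x_1|\le2d$, use the
bounds on $G$ and $\partial G$ at both points. Otherwise the segment from $x_1$ to
$x_2$ stays outside $B_d$. We then integrate the bounds on the $x$-derivatives,
recalling that $\omega(r)/r$ and $\omega_1(r)/r$ are non-increasing.

Finally, $f$ is convex in $\xi$ and $\partial f(x,Du)=X$ is divergence free. So $u$
is a local minimiser.

\smallskip
\emph{Case} (b). Let $h_0:=s^p$ if $s>0$, and $h_0:=h$ if $s=0$. Define
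\[
f(x,t,\xi):=h(\xi)+h_0(\xi)\,\vartheta(|t-u(x)|).
\]
Since $u$ is Lipschitz and $\vartheta$ is subadditive, \eqref{A} holds. So does
\eqref{A1}: if $s>0$ then $\partial f$ is independent of $x$, and if $s=0$ then
$\vartheta\le\omega\le\omega_1$.

In the rest of the proof $c$ may depend on $s$ and $k(1)$, but not on $\eps$. Let
$\varphi\in W^{1,p}(B_1)$ have compact support, and put
\[
W:=\min\{|D\varphi|,|D\varphi|^2\}+\vartheta(|\varphi|).
\]
Using \eqref{conv} for $h$, and distinguishing whether or not $|D\varphi|\le1/4$, we
find
\begin{equation}\label{gain}
f(x,u+\varphi,Du+D\varphi)-f(x,u,Du)\ge\langle\partial h(Du),D\varphi\rangle+W/c .
\end{equation}
The function $\Gamma:=\divo\partial h(Du)$ is odd, and $|\Gamma|\le c\eps k(r)/r$.
By Hardy's inequality $\varphi/|x|\in L^1$, so
$\int\langle\partial h(Du),D\varphi\rangle\dx=-\int\Gamma\varphi\dx$.

Consider a dyadic annulus $T=B_{2\rho}\setminus B_\rho\subset B_1$. Split
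$\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the truncation of $\varphi$ at the
levels $\pm\rho^2$. Since $k(\rho)/\rho\ge k(1)$ and $\vartheta$ is concave,
\[
|\Gamma\varphi_1|\le c\eps\frac{k(\rho)}{\rho}|\varphi_1|
\le c\eps\frac{\vartheta(\rho^2)}{\rho^2}|\varphi_1|\le c\eps\,\vartheta(|\varphi|)
\qquad\text{in }T .
\]
Since $\Gamma$ has mean zero on $T$, Poincar\'e's inequality gives
\[
\Big|\int_T\Gamma\varphi_2\dx\Big|
\le c\eps\int_{T\cap\{|\varphi|>\rho^2\}}k(\rho)|D\varphi|\dx\le c\eps\int_TW\dx .
\]
In the last step we used $kt\le k^2+\min\{t,t^2\}$, and that
$k(\rho)^2\le\vartheta(|\varphi|)$ where $|\varphi|>\rho^2$. Summing over the annuli
gives $|\int\Gamma\varphi\dx|\le c\eps\int W\dx$. For small $\eps$, \eqref{gain} now
shows that $u$ is a local minimiser.\qed

\subsection{Proof of Theorem \ref{T4}}
We first construct a minimiser on $\R^n$ which equals $|x|^{2-n}$ near infinity,
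although its datum has arbitrarily small mass. Let $\beta<n-2$ be close to $n-2$, put
$\gamma=\beta/(\beta+1)$, and define $\eps>0$ by
\begin{equation}\label{be}
(2+\eps\gamma)(n-2-\beta)=\eps\beta .
\end{equation}
Thus $\eps$ is comparable to $n-2-\beta$. The constants below depend only on $n$.

Fix $\phi\in C_c^\infty(1/2,2)$ with $\phi(1)=0$ and $\phi'(1)=-1$. Fix a smooth $\chi$
with $\chi(t)=0$ for $t\le1/4$ and $\chi(t)=1$ for $t\ge1/2$. Set
\[
f(t,\xi):=|\xi|^2+\eps K(t,\xi),\qquad
K(t,\xi):=\chi(t)|\xi|^2\phi\big(t|\xi/\beta|^{-\gamma}\big),\quad K(t,0):=0 .
\]
The function $K$ is smooth, and on its support
\begin{equation}\label{K}
t\ge1/4,\qquad|\xi|/t\le ct^{1/\beta},\qquad
|D_t^i\partial^jK|\le c|\xi|^{2-j}t^{-i}\quad(i+j\le2).
\end{equation}
For small $\eps$, therefore, $f$ satisfies \eqref{A} with the stated data.

Choose $\varrho\in(0,1/2)$ with $\varrho^{n-2-\beta}\le\eps$. Fix a smooth positive
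function $d$ on $\R^n$ which equals $|x|$ outside $B_1$. Fix a cut-off function
$\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_1}$.
Define
\[
U:=\zeta\,[\varrho\,d(x/\varrho)]^{-\beta}+(1-\zeta)|x|^{2-n},\qquad
\mu:=\divo\partial f(U,DU)-D_tf(U,DU).
\]
Both functions are smooth, and
\begin{equation}\label{U}
0<U\le c|x|^{-\beta},\qquad|DU|\le cU/|x| .
\end{equation}
For $\varrho<|x|<1$ we have $U=|x|^{-\beta}$ and $U|DU/\beta|^{-\gamma}=1$. There, by
\eqref{be},
\[
\mu=(2+\eps\gamma)\Delta U+\eps|DU|^2/U=0 .
\]
Moreover $|\mu|\le c\varrho^{-\beta-2}$ in $B_\varrho$, $|\mu|\le c\eps$ in
$B_4\setminus B_1$, and $\mu=0$ outside $B_4$. Hence $\|\mu\|_{L^1}\le c\eps$.

To see that $U$ is a minimiser, let $\varphi\in W^{1,2}(\R^n)$ have compact support,
and put
\[
\mathcal R:=K(U+\varphi,DU+D\varphi)-K(U,DU)-D_tK(U,DU)\varphi
-\langle\partial K(U,DU),D\varphi\rangle .
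\]
We claim that $|\mathcal R|\le c(|D\varphi|^2+\varphi^2/|x|^2)$. Where
$|\varphi|\le U/2$ this is Taylor's formula, since by \eqref{K} and \eqref{U} we have
$|\xi|/t\le c/|x|$ on the part of the support of $K$ where $t\le2U$. Where
$|\varphi|>U/2$ we have $|DU|\le c|\varphi|/|x|$, and \eqref{K} and \eqref{U} bound
each of the four terms separately. By the definition of $\mu$ and Hardy's inequality,
\[
\int\big[f(U+\varphi,DU+D\varphi)-f(U,DU)+\mu\varphi\big]\dx
=\int\big(|D\varphi|^2+\eps\mathcal R\big)\dx\ge0
\]
when $\eps$ is small.

Finally, for $l>0$ choose $x_l$ with $|x_l|^{n-1}=\eps^{1/2}l^{n-2}$. The function
$u(x):=U((x-x_l)/l)$ is a local minimiser for the integrand $l^{-2}f(t,l\xi)$ and the
datum $\mu_l(x):=l^{-2}\mu((x-x_l)/l)$. This integrand satisfies \eqref{A} with the
same constants and moduli. As $l\to0$ we have $x_l\to0$, $|x_l|/l\to\infty$ and
\[
\|u\|_{W^{1,2}(B_1)}^2\le c\,l^{n-2}\|DU\|_{L^2(\R^n)}^2\to0 .
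\]
So for $l$ small enough, depending on $\eps$, the datum $\mu_l$ is supported in $B_1$
and
\[
\|u\|_{W^{1,2}(B_1)}\le\eps,\qquad
\int\frac{|\mu_l|}{|x|^{n-1}}\dx\le c\eps^{1/2},\qquad
|Du(0)|=(n-2)\eps^{-1/2}.
\]
Letting $\beta\to n-2$ along a sequence proves the theorem.\qed

\end{document}
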